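\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\folR}{\mathscr{R}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the flowability criterion for Reeb homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Le Roux, O'Farrell, Roginskaya, and Short that characterizes, by two matching properties, the time one maps of planar flows along the Reeb foliation.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S: introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This note contains a short proof of the main theorem of Le Roux, O'Farrell, Roginskaya, and Short \cite{LORS}, which decides when a homeomorphism that pushes points along the leaves of the Reeb foliation belongs to a flow that does the same.

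We keep the terminology of \cite{LORS}. Write points of the plane as $(u,v)$, and put $\sigma(v)=1/\cos(\pi v/2)$ for $|v|<1$. The \emph{Reeb foliation} $\folR$ has three kinds of oriented leaves: the horizontal lines in $v\leq -1$, oriented to the right; the horizontal lines in $v\geq 1$, oriented to the left; and the level curves of $u+\sigma(v)$ in the strip $|v|<1$, oriented by increasing $v$. Its \emph{nonseparated leaves} are $\Delta=\{v=-1\}$ and $\Delta'=\{v=1\}$. The leaf through $p$ is written $L(p)$, and $<$ is the order on a leaf given by its orientation.

An \emph{$\folR$-homeomorphism} is an orientation preserving homeomorphism $f$ of $\R^2$ that maps each leaf onto itself and satisfies $f(p)>p$ for all $p$. An \emph{$\folR$-flow} is a continuous action $(\Phi^t)$ of $\R$ on $\R^2$ in which the maps with $t>0$ are $\folR$-homeomorphisms, and $f$ is \emph{$\folR$-flowable} if $f=\Phi^1$ for some $\folR$-flow. Le Roux \cite{Le1999} classified the $\folR$-flows up to conjugacy, and B\'eguin and Le Roux \cite{BeLe2003} found $\folR$-homeomorphisms that belong to no flow. Matsumoto \cite{Ma2012} compared, on $\Delta\cup\Delta'$, flows that share a time one map but need not share their orbits.

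The criterion for flowability is phrased in terms of sequences $(p_k)$ and $(q_k)$ in the plane for which
\begin{equation}\label{E: data}
p_k\to x\in\Delta,\qquad f^k(p_k)\to x'\in\Delta',\qquad q_k\in L(p_k).
\end{equation}
The \emph{four point matching property} requires that, for all such sequences, $(q_k)$ has a limit in $\Delta$ exactly when $(f^k(q_k))$ has a limit in $\Delta'$. For $x,y\in\Delta$ and $x',y'\in\Delta'$, write $(x,x')\sim_f(y,y')$ if some sequences satisfy \eqref{E: data} together with $q_k\to y$ and $f^k(q_k)\to y'$. The \emph{eight point matching property} is the further requirement that, for all $x_1,x_2,y_1,y_2\in\Delta$ and $x_1',x_2',y_1',y_2'\in\Delta'$, if three of the four relations
\begin{equation}\label{E: eight}
(x_i,x_j')\sim_f(y_i,y_j'),\qquad i,j\in\{1,2\},
\end{equation}
hold, then all four do.

\begin{theorem}[\cite{LORS}]\label{T: main}
An $\folR$-homeomorphism is $\folR$-flowable if and only if it has the four point and eight point matching properties. Moreover, two $\folR$-flows with the same time one map agree on $\Delta\cup\Delta'$ at all times.
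\end{theorem}

The only earlier proof that we know is the original one, which passes through eighteen intermediate statements. It derives from $\sim_f$ a second equivalence relation, uses this to extract repeated square roots of $f|_\Delta$, and goes from dyadic to real times by a uniform continuity estimate. The construction is repeated on $\Delta'$, and the two flows are shown to be compatible and then extended to the plane.

The proof below has four lemmas, and it constructs neither roots nor flows on $\Delta$ and $\Delta'$. We cover the plane by two coordinate systems in which $f$ is the unit translation, and we look at the transition maps between them, leaf by leaf. The four point property provides these maps with limits (Section~\ref{S: limits}). The eight point property makes the limits a coset of a group (Section~\ref{S: group}). One change of coordinates then turns every limit into a translation, and in the new coordinates the flow is $x\mapsto x+t$ (Section~\ref{S: mainProof}). Sections~\ref{S: line} and~\ref{S: transition} supply the change of coordinates and the two coordinate systems.

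Several ingredients have earlier sources. The splicing of sequences, the maps $\alpha_{xx'}$ and their quotients, and the definition of the flow separately on the two sides of $\Delta'$ all appear in \cite{LORS}. The description of an $\folR$-homeomorphism by gluing two translations is used in \cite{BeLe2003}. Coordinates adapted to a flow are used in \cite{Le1999,Ma2012}, and our uniqueness argument resembles the second example in \cite[Section~4]{Ma2012}. Lemma~\ref{L: holder} is a special case of H\"older's theorem \cite{Ho1901} (see also \cite{Gh2001}); we include its classical proof in full. Finally, the eight point property is the Reidemeister closure condition of web geometry, and Lemma~\ref{L: group} is a form of the classical passage from that condition to a group (see \cite{AkGo2000}). Our contribution is to apply these last two ideas to the limits of the transition maps.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
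\section{Groups acting on the real line}\label{S: line}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $H$ be the group of increasing homeomorphisms $h$ of $\R$ that satisfy $h(x+1)=h(x)+1$. Composition is written as a product. For $h\in H$ and $x\in\R$ we have
\begin{equation}\label{E: defect}
|h(x)-h(0)-x|\leq 1,
\end{equation}
because the left side is periodic, and $h(x)-h(0)\in[0,1]$ when $x\in[0,1]$. It follows that, for $a\in H$, the sequence $a^n(0)+1$ is subadditive and is at least $n(a(0)-1)$. Hence Poincar\'e's \emph{translation number}
\[
\tau(a)=\lim_{n\to\infty}\frac{a^n(0)}{n}
\]
exists and is finite. By \eqref{E: defect}, it is also the limit of $a^n(x)/n$ for every $x$.

Call a subset of $H$ \emph{simply transitive} if, for all real $x$ and $y$, exactly one of its members maps $x$ to $y$.

\begin{lemma}\label{L: holder}
If $G$ is a simply transitive subgroup of $H$, then there is a map $\theta$ in $H$ such that $\theta G\theta^{-1}$ consists of translations.
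\end{lemma}
\begin{proof}
Let $a,b\in G$. Distinct members of $G$ have disjoint graphs, so either $ab\leq ba$ everywhere or $ab\geq ba$ everywhere. In both cases, by exchanging adjacent factors repeatedly, we see that $(ab)^n$ lies between $a^nb^n$ and $b^na^n$. By \eqref{E: defect}, both $a^nb^n(0)$ and $b^na^n(0)$ are within $1$ of $a^n(0)+b^n(0)$. Therefore $\tau(ab)=\tau(a)+\tau(b)$.

Define $\theta:\R\to\R$ by $\theta(b(0))=\tau(b)$ for $b\in G$. Then
\begin{equation}\label{E: abel}
\theta(a(x))=\theta(x)+\tau(a)\qquad (a\in G,\ x\in\R).
\end{equation}
Given $x<y$, take $a\in G$ with $a(x)=y$. The periodic function $a-\mathrm{id}$ has no zeros, so it has a positive minimum, and $\tau(a)>0$. If $y=x+1$, then $a^n(x)=x+n$, and $\tau(a)=1$. Thus $\theta$ is strictly increasing and $\theta(x+1)=\theta(x)+1$. Its image $\tau(G)$ is an uncountable subgroup of $\R$, hence dense, so $\theta$ has no jumps. Therefore $\theta\in H$, and \eqref{E: abel} gives the result.
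\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The transition maps $g_s$}\label{S: transition}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $f$ is an $\folR$-homeomorphism. The half-planes $O=\{v<1\}$ and $O'=\{v>-1\}$ are unions of leaves, and they meet in the strip $|v|<1$. We say that a pair of homeomorphisms $P:\R^2\to O$ and $P':\R^2\to O'$ is \emph{adapted} to $f$ if the following conditions hold.
\begin{enumerate}
\item[(a)] For each $s$, the maps $P(\cdot,s)$ and $P'(\cdot,s)$ are order preserving parametrizations of leaves. For $s>0$ they parametrize one and the same leaf of the strip, for $s=0$ they parametrize $\Delta$ and $\Delta'$, and for $s<0$ they parametrize leaves outside the strip.
\item[(b)] $fP(x,s)=P(x+1,s)$ and $fP'(x,s)=P'(x+1,s)$.
\end{enumerate}

\begin{lemma}\label{L: adapted}
There is a pair adapted to $f$. If $f=\Phi^1$ for an $\folR$-flow $(\Phi^t)$, then the pair can be chosen so that
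\begin{equation}\label{E: flowchart}
\Phi^tP(x,s)=P(x+t,s),\qquad \Phi^tP'(x,s)=P'(x+t,s).
\end{equation}
\end{lemma}
\begin{proof}
We use invariance of domain: a continuous bijection between open subsets of the plane is a homeomorphism. On $O$, consider the continuous functions
\[
x=\begin{cases}u, & v\leq 0,\\ u+2\sigma(v)-2, & v>0,\end{cases}
\qquad
s=\begin{cases}v+1, & v\leq -1,\\ e^{-u-\sigma(v)}, & v>-1.\end{cases}
\]
The level sets of $s$ are the leaves in $O$, one for each real value, and $x$ increases from $-\infty$ to $+\infty$ along each of them. So $(u,v)\mapsto(x,s)$ has a continuous inverse $Q:\R^2\to O$. Let $Q'(x,s)$ be the reflection of $Q(-x,s)$ in the line $v=0$. The pair $(Q,Q')$ satisfies (a).

Write $fQ(0,s)=Q(\ell(s),s)$, where $\ell$ is continuous and positive, and put
\[
P(x+n,s)=f^nQ(x\ell(s),s)\qquad(0\leq x\leq 1,\ n\in\mathbb{Z}).
\]
If a flow is given, put $P(x,s)=\Phi^xQ(0,s)$ instead. In either case $P$ is well defined and continuous, and $P(\cdot,s)$ is strictly increasing along a leaf. It covers that leaf, because $f$ has no fixed points and so its orbits are unbounded in both directions. Hence $P$ is a homeomorphism onto $O$. Define $P'$ from $Q'$ in the same way. Then (a) and (b) hold, and so does \eqref{E: flowchart} in the case of a flow.
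\end{proof}

Given an adapted pair, we identify $\Delta$ and $\Delta'$ with $\R$ by means of $P(\cdot,0)$ and $P'(\cdot,0)$. For $s>0$, define the \emph{transition map} $g_s$ by $P(x,s)=P'(g_s(x),s)$. Then $g_s\in H$, the number $g_s(x)$ depends continuously on $(x,s)$, and
\begin{equation}\label{E: iterate}
f^kP(x,s)=P'(g_s(x)+k,s).
\end{equation}
Furthermore, for every $x$,
\begin{equation}\label{E: drift}
g_s(x)\to-\infty\quad\text{as } s\to0^+.
\end{equation}
Indeed, for any $x'$, the $v$-coordinates of $P(x,s)$ and $P'(x',s)$ tend to $-1$ and $1$ respectively. Since $v$ increases along the leaves of the strip, for small $s$ we have $P(x,s)<P'(x',s)$, that is, $g_s(x)<x'$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limit maps $\alpha_{xx'}$}\label{S: limits}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix an adapted pair. A \emph{crossing sequence} is a sequence in $H$ of the form
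\[
h_k=g_{s_k}+n_k,\qquad s_k\to0^+,\quad n_k\in\mathbb{Z},
\]
defined for all large $k$. It is \emph{standard} if $n_k=k$. It \emph{passes through} $(x,x')$ if $h_k(x_k)\to x'$ for some real sequence $x_k\to x$.

In \eqref{E: data}, the leaf $L(p_k)$ meets both $O$ and $O'$ once $k$ is large, so we can write $p_k=P(x_k,s_k)$ and $q_k=P(y_k,s_k)$ with $s_k\to0^+$. By \eqref{E: iterate}, the definitions of the introduction therefore take the following form.
\begin{itemize}
\item The four point property says that, whenever a standard sequence $(h_k)$ passes through some point, a real sequence $(y_k)$ converges if and only if $(h_k(y_k))$ converges.
\item The relation $(x,x')\sim_f(y,y')$ says that some standard sequence passes through both $(x,x')$ and $(y,y')$.
\end{itemize}

\begin{lemma}\label{L: limits}
Suppose that $f$ has the four point matching property. Then there are maps $\alpha_{xx'}\in H$, for $x,x'\in\R$, such that $\alpha_{xx'}(x)=x'$ and
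\begin{enumerate}
\item[(i)] every crossing sequence through $(x,x')$ converges uniformly to $\alpha_{xx'}$;
\item[(ii)] $(x,x')\sim_f(y,y')$ if and only if $\alpha_{xx'}(y)=y'$;
\item[(iii)] the set $A$ of all the maps $\alpha_{xx'}$ is simply transitive.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that any standard sequence $(h_k)$ that passes through a point converges uniformly to a member of $H$. Let $(y_k)$ and $(z_k)$ be convergent sequences. The four point property, applied to them and to $y_1,z_2,y_3,z_4,\ldots$, shows that $(h_k(y_k))$ and $(h_k(z_k))$ converge, and that their limits are equal if and only if $\lim y_k=\lim z_k$. So the rule
\[
\alpha(\lim y_k)=\lim h_k(y_k)
\]
defines an injection $\alpha:\R\to\R$. It is onto, since $(h_k^{-1}(y'))$ converges for each $y'$. As the pointwise limit of $(h_k)$, the bijection $\alpha$ is increasing and commutes with $x\mapsto x+1$, so $\alpha\in H$. Monotone functions that converge pointwise to a continuous function do so uniformly on $[0,1]$, and by periodicity the convergence is uniform on $\R$.

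Now fix $(x,x')$. By \eqref{E: drift} and the Intermediate Value Theorem, for each large $k$ there is a number $s_k\in\left]0,1\right]$ with $g_{s_k}(x)=x'-k$. We have $s_k\to0$, because $s\mapsto g_s(x)$ is bounded on each interval $[\varepsilon,1]$. Thus $h_k=g_{s_k}+k$ is a standard sequence through $(x,x')$. Let $\alpha_{xx'}$ be its limit; then $\alpha_{xx'}(x)=x'$.

Suppose that (i) fails for a crossing sequence $\tilde h_j=g_{r_j}+n_j$ through $(x,x')$. By \eqref{E: defect}, the sequence $(\tilde h_j(0))$ is bounded, so $n_j\to+\infty$ by \eqref{E: drift}. After passing to a subsequence, we may assume that the $\tilde h_j$ stay a positive uniform distance away from $\alpha_{xx'}$, and that $n_{j+1}\geq n_j+2$. In $(h_k)$, replace each term $h_{n_j}$ by $\tilde h_j$. The result is a standard sequence through $(x,x')$ with infinitely many old terms and infinitely many new ones. It cannot converge uniformly, contrary to the first paragraph. This proves (i).

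If a standard sequence passes through $(x,x')$ and $(y,y')$, then $\alpha_{xx'}(y)=y'$ by (i). Conversely, if $\alpha_{xx'}(y)=y'$, then $(h_k)$ passes through $(y,y')$. Hence $(x,x')\sim_f(y,y')$ and, by (i), $\alpha_{xx'}=\alpha_{yy'}$. This proves (ii) and (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The group $G$}\label{S: group}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The eight point matching property is needed only for the next lemma.

\begin{lemma}\label{L: group}
Suppose that $f$ has both matching properties, and let $\alpha_0\in A$. Then $G=\alpha_0^{-1}A$ is a simply transitive subgroup of $H$.
\end{lemma}
\begin{proof}
We claim that two members of $A^{-1}A$ that agree at one point are equal. Let $\alpha,\beta,\gamma,\delta\in A$, and suppose that $\alpha^{-1}\beta$ and $\gamma^{-1}\delta$ both map $x_1$ to $x_2$. Given any $y_1$, put $y_2=\alpha^{-1}\beta(y_1)$ and
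\begin{align*}
x_1'&=\beta(x_1)=\alpha(x_2), & y_1'&=\beta(y_1)=\alpha(y_2),\\
x_2'&=\delta(x_1)=\gamma(x_2), & y_2'&=\delta(y_1).
\end{align*}
By Lemma~\ref{L: limits}(ii) and (iii), the maps $\beta$, $\delta$, and $\alpha$ give the relations \eqref{E: eight} for $(i,j)=(1,1)$, $(1,2)$, and $(2,1)$, respectively. The relation for $(2,2)$ follows, and it says that $\gamma(y_2)=y_2'$. Hence $\gamma^{-1}\delta(y_1)=y_2$, which proves the claim.

The set $G$ is simply transitive because $A$ is, and it is contained in $A^{-1}A$. Each member of $A^{-1}A$ agrees at $0$ with a member of $G$, so the claim gives $A^{-1}A=G$. Therefore $G^{-1}G=A^{-1}\alpha_0\alpha_0^{-1}A=G$, and $G$ is a group.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T: main}}\label{S: mainProof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of sufficiency]
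Suppose that $f$ has both matching properties. Choose an adapted pair and a map $\alpha_0\in A$. By Lemmas~\ref{L: group} and~\ref{L: holder}, there is a map $\theta\in H$ such that $\theta\alpha_0^{-1}A\theta^{-1}$ consists of translations. Replace $P(x,s)$ by $P(\theta^{-1}(x),s)$, and $P'(x,s)$ by $P'(\alpha_0\theta^{-1}(x),s)$. The new pair is adapted to $f$. Since $\sim_f$ does not depend on coordinates, Lemma~\ref{L: limits}(ii) shows that $A$ is replaced by $\theta\alpha_0^{-1}A\theta^{-1}$. We may therefore assume that
\[
\alpha_{xx'}(y)=y+x'-x\qquad\text{for all } x,x',y.
\]

Define
\[
\Phi^tP(x,s)=P(x+t,s)\quad(s\in\R),\qquad \Phi^tP'(x,s)=P'(x+t,s)\quad(s\leq0).
\]
The first formula applies on $O$ and the second on its complement. Together they give an action of $\R$ on the plane that has $\Phi^1=f$ and, for $t>0$, moves each point forward on its leaf. If the action is continuous, then each $\Phi^t$ is isotopic to the identity, hence orientation preserving, and $(\Phi^t)$ is an $\folR$-flow.

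Continuity is in question only when a point of $\Delta'$ is approached from within the strip. In the coordinates $P'$, we must show that if $s_k\to0^+$, $x_k'\to x'$, and $t_k\to t$, then
\begin{equation}\label{E: continuity}
g_{s_k}\bigl(g_{s_k}^{-1}(x_k')+t_k\bigr)\to x'+t.
\end{equation}
Write $g_{s_k}^{-1}(x_k')=x_k+n_k$, with $0\leq x_k<1$ and $n_k\in\mathbb{Z}$. It is enough that every subsequence have a further subsequence satisfying \eqref{E: continuity}, so we may assume that $(x_k)$ has a limit $x$. The crossing sequence $h_k=g_{s_k}+n_k$ satisfies $h_k(x_k)=x_k'$, so it passes through $(x,x')$. The left side of \eqref{E: continuity} equals $h_k(x_k+t_k)$, and by Lemma~\ref{L: limits}(i) this tends to $\alpha_{xx'}(x+t)=x'+t$.
\end{proof}

\begin{proof}[Proof of necessity and uniqueness]
Suppose that $f=\Phi^1$ for an $\folR$-flow $(\Phi^t)$, and choose an adapted pair that satisfies \eqref{E: flowchart}. Then every $g_s$ is a translation. A crossing sequence thus has the form $h_k(y)=y+c_k$, and it passes through $(x,x')$ exactly when $c_k\to x'-x$. The four point property follows, and Lemma~\ref{L: limits} gives
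\begin{equation}\label{E: differences}
(x,x')\sim_f(y,y')\quad\Longleftrightarrow\quad y-x=y'-x'.
\end{equation}
The relations \eqref{E: eight} now read $y_i-x_i=y_j'-x_j'$. Any three of them make all four differences equal, so the eight point property holds.

Let $(\Psi^t)$ be another $\folR$-flow with $\Psi^1=f$, and let $x\in\Delta$ and $x'\in\Delta'$. Since $(x,x')\sim_f(x,x')$, there are points $p_k\to x$ with $f^k(p_k)\to x'$. The map $\Psi^t$ preserves each leaf and commutes with $f$, so the choice $q_k=\Psi^t(p_k)$ in \eqref{E: data} shows that $(x,x')\sim_f(\Psi^t(x),\Psi^t(x'))$. By \eqref{E: differences},
\[
\Psi^t(x)-x=\Psi^t(x')-x'.
\]
As $x$ and $x'$ vary independently, both sides equal a number $c(t)$ that depends only on $t$. The function $c$ is continuous and additive, and $c(1)=1$. Hence $c(t)=t$, and by \eqref{E: flowchart} we have $\Psi^t=\Phi^t$ on $\Delta\cup\Delta'$.
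\end{proof}

\end{document}
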